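# Gaussian β-ensembles with several external matrix sources

Claude

*Autonomous unpublished manuscript*

**Abstract**

For an arbitrary Dyson index β, the sum of independent invariant random matrices is defined by multiplying their Itzykson–Zuber functions. It is a long-standing conjecture that the result is a probability distribution. We prove that it is one, for every β > 0 and every size N, as soon as the sum contains a Gaussian term of variance d²/8. Here d is the width of the spectrum of one summand, and the other summand is arbitrary. The proof rests on an exact evolution equation in which the coefficient of each reflection is a perfect square plus a nonnegative remainder. It holds for all finite reflection groups, and also when a summand has another index β′. In particular, the orthogonal Itzykson–Zuber integral, multiplied by a Gaussian of variance d²/4, is a positive average of unitary ones. The least admissible variance is shown to be nondecreasing in N, and strictly positive when β′ < β. A similar positivity theorem is obtained for the circular ensembles. The conjecture without a Gaussian term is not proved.

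## 1 Introduction

Random matrix theory in an external source is governed by the angular integral

$$J_\beta(a,z)=\int dg\,\exp\big(\mathrm{Re}\,\mathrm{tr}\; g\,a\,g^{-1}z\big), \tag{1}$$

in which $a$ and $z$ are real diagonal $N\times N$ matrices, and $g$ runs over the orthogonal, unitary or symplectic group (β = 1, 2, 4). For β = 2 it is given by the determinant of Harish-Chandra, Itzykson and Zuber (HIZ) [1]. In their study of the characteristic polynomials of real symmetric matrices, Brézin and Hikami [2] were led to the other values of β. They treated (1) as an eigenfunction of a radial Laplacian, in which β is only a coupling constant. The function $J_\beta$ exists in fact for all β > 0 [3, 4, 5, 6], and it is now called the multivariate Bessel function.

For general β there are no invariant matrices, and $J_\beta$ has to take their place. The sum of two independent "matrices" with spectra $a$ and $b$ is defined [7, 8] by

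$$J_\beta(a,z)\,J_\beta(b,z)=\int J_\beta(c,z)\,d\mu(c). \tag{2}$$

This defines μ only as a distribution. Its positivity, which is needed to regard $c$ as a random spectrum, is a well-known open problem [7, 9, 10]. It is the continuous counterpart of Stanley's positivity conjecture for products of Jack polynomials [11].

For general β, positivity is classical when N = 2. It is also known when one summand has rank one [12], for sums of Gaussian and Laguerre ensembles [13, 10], and when $b$ is averaged over a Euclidean sphere [9]. Two limits are understood as well: β → ∞ [7], and, very recently, N → ∞ with βN fixed [14]. We know of no earlier positivity result that allows arbitrary prescribed spectra $a$ and $b$ for all β and all finite N.

In this article we place the two spectra in a Gaussian ensemble, as two external sources. Put $d(b)=\max b_i-\min b_i$ and $z^2=\sum z_i^2$. Our main result is that for all β, β′ > 0, all N and all $a,b\in\mathbb R^N$,

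$$J_\beta(a,z)\,J_{\beta'}(b,z)\,e^{sz^2/2}=\int J_\beta(c,z)\,d\mu(c) \tag{3}$$

with a *probability measure* μ, provided that

$$s\ \ge\ \frac{\beta}{\beta'}\,\frac{d(b)^2}{8}. \tag{4}$$

The threshold depends neither on $a$ nor on N, and for β′ = β it does not depend on β.

We have not been able to reach $s=0$ for β′ = β, which is the conjecture itself. We show, however, that the dependence on N in (4) cannot be improved cheaply. For β′ = β, a threshold tending to zero as N → ∞ would imply the full conjecture. For β′ < β, the true threshold lies between two positive multiples of $d(b)^2$, both independent of N. The situation resembles that of the de Bruijn–Newman constant [15].

Two ingredients of the proof are borrowed. The use of a minimum principle for Dunkl operators is due to Rösler [16]. The equation satisfied by the Dunkl kernel along a ray was used in [17], and it has recently been interpreted in terms of a random walk on the reflection group [18]. The new step is to let the source and the Gaussian grow together. Three reflection terms of different origins then combine into a square.

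We begin with the matrix ensembles, and collect in section 3 the facts needed for general β. The evolution equation is derived in section 4 and applied in section 5. Section 6 deals with the dependence on N, and section 7 with the circular ensembles.

## 2 Survey of the matrix ensembles

Let β = 1, 2 or 4. Let $A=gag^{-1}$ and $B=g'bg'^{-1}$, with independent Haar-distributed $g$ and $g'$. Let $G$ be an independent Gaussian matrix with weight $\exp(-\mathrm{tr}\,G^2/2s)$, so that its diagonal entries have variance $s$. The Laplace transform of

$$C=A+B+G$$

is $J_\beta(a,z)J_\beta(b,z)e^{sz^2/2}$. Since $C$ is invariant, it is also the average of $J_\beta(c,z)$ over the eigenvalues $c$ of $C$. This is (3) with β′ = β, for any $s\ge0$. For $b=0$ one recovers the Gaussian ensemble with one external source considered in [2]. The argument uses the group, and it says nothing about other values of β.

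One property of (1) which extends to all β > 0 is the recursion on the size. Let $a\in\mathbb R^{N+1}$, and let $(p_1,\dots,p_{N+1})$ follow the Dirichlet law with all parameters equal to β/2. Let $a'(p)\in\mathbb R^N$ be the list of roots of the polynomial

$$\sum_i p_i\prod_{j\ne i}(\zeta-a_j). \tag{5}$$

Then, for $x\in\mathbb C^N$ and $y\in\mathbb C$,

$$J_\beta\big(a,(x,y)\big)=\Big\langle J_\beta\big(a'(p),x\big)\,e^{\,y\sum_i p_ia_i}\Big\rangle_p . \tag{6}$$

This is the recursion of [3, 4], with the interlacing variables expressed through Dirichlet weights as in [12]. It will be needed only in section 6.

## 3 Arbitrary β and the Dunkl kernel

It costs nothing to work with any reduced root system $R\subset\mathbb R^N$, normalized by $|\alpha|^2=2$. We denote the reflections by $\sigma_\alpha$ and the group they generate by $W$. Sums over α run over the positive roots. A multiplicity $k$ is a $W$-invariant family of numbers $k_\alpha\ge0$. The β-ensembles correspond to the roots $e_i-e_j$, with $W=S_N$ and $k_\alpha=\beta/2$.

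The Dunkl operators [19] are

$$T_\eta f=\partial_\eta f+\sum_\alpha k_\alpha\langle\alpha,\eta\rangle\,\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle}. \tag{7}$$

The sum of their squares over an orthonormal basis is

$$\Delta_kf=\nabla^2 f+2\sum_\alpha k_\alpha\Big[\frac{\partial_\alpha f}{\langle\alpha,x\rangle}-\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle^2}\Big]. \tag{8}$$

For smooth $f$, each term of these sums extends smoothly to the wall $\langle\alpha,x\rangle=0$. We use the following standard facts, which are all reviewed in [20].

**(A)** There is an entire function $E_k(x,z)$ with $E_k(0,z)=1$ and $T_\eta E_k(\cdot,z)=\langle\eta,z\rangle E_k(\cdot,z)$. It is symmetric in its two arguments. It satisfies $E_k(\lambda x,z)=E_k(x,\lambda z)$ for $\lambda\in\mathbb C$, and $E_k(wx,wz)=E_k(x,z)$ for $w\in W$. The Bessel function is
$$J_k(x,z)=|W|^{-1}\sum_w E_k(wx,z).$$
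For $W=S_N$ and $k=\beta/2$, this is $J_\beta$.

**(B)** For real $x$, the function $E_k(x,\cdot)$ is the Laplace transform of a probability measure $m_x$ on the convex hull of $Wx$ [16]. Hence $|\partial_\xi^\nu E_k(x,i\xi)|\le|x|^{|\nu|}$ for real ξ.

**(C)** Put $\omega(x)=\prod_\alpha|\langle\alpha,x\rangle|^{2k_\alpha}$ and $c_k=\int e^{-x^2/2}\omega(x)\,dx$. The Dunkl transform
$$\hat f(\xi)=c_k^{-1}\int f(x)E_k(x,-i\xi)\,\omega(x)\,dx$$
is a topological automorphism of the Schwartz space $\mathcal S$, and its inverse has the kernel $E_k(x,i\xi)$ [21]. It commutes with $W$ and fixes $e^{-x^2/2}$. It turns $T_\eta$ into multiplication by $i\langle\eta,\xi\rangle$, and $\Delta_k$ into multiplication by $-\xi^2$.

Let Φ be an entire $W$-invariant function, bounded on $i\mathbb R^N$, with Φ(0) = 1. We call Φ *$k$-positive* if there is a $W$-invariant probability measure μ such that

$$\Phi(z)=\int J_k(c,z)\,d\mu(c)\qquad(z\in\mathbb C^N), \tag{9}$$

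the integral being absolutely convergent. For the β-ensembles we say β-positive. This property may be tested on the functional

$$L_\Phi(f)=c_k^{-1}\int\hat f(\xi)\,\Phi(i\xi)\,\omega(\xi)\,d\xi. \tag{10}$$

**Lemma.** *The function Φ is $k$-positive if and only if $L_\Phi(f)\ge0$ for every nonnegative invariant $f\in\mathcal S$. In that case $L_\Phi(f)=\int f\,d\mu$, so μ is unique.*

*Proof.* If (9) holds, the inversion formula gives $L_\Phi(f)=\int f\,d\mu$.

Conversely, $L_\Phi$ takes the same value on $f$ and on its $W$-average. It is therefore a positive tempered distribution, hence an invariant positive measure μ. Its total mass is

$$\lim_{\epsilon\to0}L_\Phi(e^{-\epsilon x^2/2})=\lim_{\epsilon\to0}c_k^{-1}\int e^{-\xi^2/2}\,\Phi(i\sqrt\epsilon\,\xi)\,\omega(\xi)\,d\xi=1 .$$

By the inversion formula, the two sides of (9) at $z=i\xi$ have the same integral against every $\hat f\omega$. Both are continuous, so they are equal. By (B), $\Phi(i\xi)$ is then the characteristic function of the probability measure $\int m_c\,d\mu(c)$. Since Φ is entire, this measure has exponential moments of all orders. Thus (9) extends to all complex $z$. ∎

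## 4 Switching on a source

We take a second multiplicity $k'$, with all $k'_\alpha>0$, and define

$$s_0(b;k')=\max_\alpha\ \frac{k_\alpha}{k'_\alpha}\,\frac{\langle\alpha,b\rangle^2}{8}. \tag{11}$$

The transform and the operators $T_\eta$ will always refer to $k$.

**Theorem 1.** *Let $f\in\mathcal S$ be nonnegative and $W$-invariant. Let $b\in\mathbb R^N$ and $s\ge s_0(b;k')$. Then the function whose Dunkl transform is*
$$E_{k'}(b,i\xi)\,e^{-s\xi^2/2}\,\hat f(\xi)$$
*is nonnegative on $\mathbb R^N$.*

For $k'=k$ this function is the Dunkl translate by $b$ of $e^{s\Delta_k/2}f$. Dunkl translations do not preserve positivity in general [22].

*Proof.* We let the source grow linearly and the variance quadratically. For $0\le t\le1$, define $u(t,x)$ by

$$\hat u(t,\xi)=E_{k'}(tb,i\xi)\,e^{-st^2\xi^2/2}\,\hat f(\xi). \tag{12}$$

Then $u(0,\cdot)=f$, and we must show that $u(1,\cdot)\ge0$.

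By (B), the functions $\hat u(t,\cdot)$ form a bounded set in $\mathcal S$. Hence $u(t,x)\to0$ as $|x|\to\infty$, uniformly in $t$. The same bounds, with the two arguments of the kernels exchanged, allow us to differentiate the inversion formula in $t$ and $x$. The function $u$ is real, because complex conjugation of the integrand amounts to $\xi\to-\xi$.

*The evolution equation.* In the eigenvalue equation (A) for $k'$, choose the direction η equal to the point $x$ at which it is evaluated. The denominators in (7) cancel, and we obtain

$$x\cdot\nabla_xE_{k'}(x,z)=\langle x,z\rangle E_{k'}(x,z)+\sum_\alpha k'_\alpha\big[E_{k'}(\sigma_\alpha x,z)-E_{k'}(x,z)\big].$$

By continuity this also holds on the walls. We put $x=tb$ and move the reflection to the second argument:

$$\partial_tE_{k'}(tb,z)=\langle b,z\rangle E_{k'}(tb,z)+\frac1t\sum_\alpha k'_\alpha\big[E_{k'}(tb,\sigma_\alpha z)-E_{k'}(tb,z)\big]. \tag{13}$$

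The other two factors in (12) are $W$-invariant, so the reflections in (13) act on the whole of $\hat u$. This is where the invariance of $f$ is used. By (C), for $t>0$,

$$\partial_tu=T_bu+st\,\Delta_ku+\frac1t\sum_\alpha k'_\alpha\,(u\circ\sigma_\alpha-u). \tag{14}$$

Each of the three terms contains reflections. We insert (7) and (8), and write $y_\alpha=\langle\alpha,x\rangle$ and $\delta_\alpha=\langle\alpha,b\rangle$. This gives

$$\partial_tu=\partial_bu+st\,\nabla^2u+\sum_\alpha M_\alpha u,\qquad M_\alpha u=\frac{2st\,k_\alpha}{y_\alpha}\,\partial_\alpha u+r_\alpha\,(u\circ\sigma_\alpha-u), \tag{15}$$

with

$$r_\alpha=\frac{k'_\alpha}{t}-\frac{k_\alpha\delta_\alpha}{y_\alpha}+\frac{2st\,k_\alpha}{y_\alpha^2}.$$

For $s=0$ this coefficient is negative on one side of the wall whenever $k_\alpha\delta_\alpha\neq0$. The Gaussian term supplies what is needed to complete the square:

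$$r_\alpha=\frac{k'_\alpha}{t}\Big(1-\frac{k_\alpha}{k'_\alpha}\,\frac{t\,\delta_\alpha}{2y_\alpha}\Big)^2+\frac{2t\,k_\alpha}{y_\alpha^2}\Big(s-\frac{k_\alpha}{k'_\alpha}\,\frac{\delta_\alpha^2}{8}\Big). \tag{16}$$

Therefore $r_\alpha\ge0$ when $s\ge s_0(b;k')$. The condition concerns one root at a time, which is why the rank does not appear.

*The minimum principle.* Fix $t>0$, and let $x_0$ be a global minimum of $u(t,\cdot)$. At $x_0$ the gradient vanishes, the Hessian is nonnegative, and $u(t,\sigma_\alpha x_0)\ge u(t,x_0)$.

If $y_\alpha\ne0$ at $x_0$, then $M_\alpha u\ge0$ there by (16). If $y_\alpha=0$, appendix A gives
$$M_\alpha u=st\,k_\alpha\,\partial_\alpha^2u+k_\alpha\delta_\alpha\,\partial_\alpha u,$$
which is again nonnegative at $x_0$. Thus (15) shows that $\partial_tu(t,x_0)\ge0$.

Suppose now that $u$ takes a negative value on $[0,1]\times\mathbb R^N$. Then so does $u+\epsilon t$ for some small $\epsilon>0$. By the uniform decay, $u+\epsilon t$ attains a negative minimum at some point $(t_0,x_0)$. We have $t_0>0$, since $f\ge0$. Minimality in $t$ gives $\partial_tu+\epsilon\le0$ at this point, whereas minimality in $x$ gives $\partial_tu\ge0$. This is a contradiction. ∎

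## 5 Ensembles with several sources

Theorem 1 may be applied repeatedly, once for each source.

**Theorem 2.** *Let $a,b^{(1)},\dots,b^{(m)}\in\mathbb R^N$, and let $k^{(1)},\dots,k^{(m)}$ be strictly positive multiplicities. If $s\ge\sum_j s_0(b^{(j)};k^{(j)})$, then*

$$\Phi(z)=e^{sz^2/2}\,J_k(a,z)\prod_{j=1}^mJ_{k^{(j)}}(b^{(j)},z) \tag{17}$$

*is $k$-positive. In particular, (3) holds with a probability measure under the condition (4).*

*Proof.* Write $s=\sum_js_j$ with $s_j\ge s_0(b^{(j)};k^{(j)})$. Let $S_j$ be the operator on $\mathcal S$ which multiplies $\hat f$ by $J_{k^{(j)}}(b^{(j)},i\xi)\,e^{-s_j\xi^2/2}$.

For invariant $f$, the function $S_jf$ is the $W$-average of the function in Theorem 1. So $S_j$ preserves the cone of nonnegative invariant Schwartz functions. For $f$ in this cone, the inversion formula gives

$$L_\Phi(f)=(S_1\cdots S_mf)(a)\ge0 .$$

Here $E_k(a,i\xi)$ has been replaced by $J_k(a,i\xi)$, which is allowed because the rest of the integrand is invariant. The Lemma concludes the proof. ∎

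For $s>0$, formula (10) shows that $d\mu=\rho\,\omega\,dc$, with the invariant Schwartz function

$$\rho(c)=c_k^{-2}\int\Phi(i\xi)\,J_k(c,-i\xi)\,\omega(\xi)\,d\xi\ \ge\ 0 . \tag{18}$$

We now return to $W=S_N$ and give three consequences.

**The β-ensemble with $m+1$ sources.** For every β > 0, the sum $A+B_1+\dots+B_m+G$ defines a random spectrum whenever $8s\ge\sum_jd(b^{(j)})^2$. The source with the widest spectrum may be taken as $A$, and it costs nothing. The correlation functions of the characteristic polynomials, $\langle\prod_l\prod_i(\lambda_l-c_i)\rangle$, are then averages over a true probability distribution.

**Brownian motion with a matrix drift.** Consider $A+tB+G_t$, in which $G_t$ has variance $t$. Its transform is $J_\beta(a,z)J_\beta(tb,z)e^{tz^2/2}$. Theorem 2 gives positivity when $t\,d(b)^2\le8$. With the two sources exchanged, it gives positivity when $8t\ge d(a)^2$. Consequently, if

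$$d(a)\,d(b)\le8 ,$$

the eigenvalues have a probability distribution at every time $t>0$, for all β and N.

**The orthogonal integral in terms of the unitary one.** Take β = 2 and $a=0$ in (3), and insert the HIZ formula. Write $\Delta(c)=\prod_{i<j}(c_i-c_j)$. For every β′ > 0 and $s\ge d(b)^2/4\beta'$ we obtain

$$e^{sz^2/2}\,J_{\beta'}(b,z)=\Big(\prod_{n=1}^{N-1}n!\Big)\int\frac{\det(e^{c_iz_j})}{\Delta(c)\,\Delta(z)}\,d\mu(c), \tag{19}$$

with a probability measure μ.

For β′ = 1 this is a statement about real symmetric matrices. Let $O$ be Haar orthogonal, and let $G$ be an independent GOE matrix whose diagonal entries have variance $s\ge d(b)^2/4$, with $s>0$. Then the diagonal of $ObO^T+G$ has the same law as the diagonal of some unitarily invariant Hermitian matrix.

This may be restated as an inequality for the density $q$ of that diagonal. Multiply (19) by $\Delta(z)$, use $d\mu=\rho\,\Delta^2dc$, and invert the Laplace transform. One finds that $\Delta(-\partial)q$ is a positive multiple of $\rho\,\Delta$, which is the derivative principle for unitarily invariant matrices [23]. Therefore

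$$\Delta(c)\prod_{i<j}\Big(\frac{\partial}{\partial c_j}-\frac{\partial}{\partial c_i}\Big)q(c)\ \ge\ 0\qquad\text{for all }c\in\mathbb R^N. \tag{20}$$

## 6 Dependence on the size of the matrices

Call $s\ge0$ *admissible* in size N if the left side of (3) is β-positive for all $a,b\in\mathbb R^N$ with $d(b)\le1$. The admissible values form a closed set, by the Lemma and dominated convergence. An admissible value may be increased, by Theorem 1 with $b=0$. These values therefore form a half-line $[\Lambda_N(\beta,\beta'),\infty)$.

By scaling, the threshold for sources of width at most $d$ is $\Lambda_Nd^2$. The positivity conjecture for (2) says that $\Lambda_N(\beta,\beta)=0$.

**Theorem 3.** *For all β, β′ > 0 and N ≥ 2,*

$$\frac{1}{2(\beta'+1)}\Big(\sqrt{\frac{\beta+3}{\beta'+3}}-1\Big)\ \le\ \Lambda_N(\beta,\beta')\ \le\ \Lambda_{N+1}(\beta,\beta')\ \le\ \frac{\beta}{8\beta'} . \tag{21}$$

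*Proof.* The last inequality is Theorem 2.

*The case N = 2.* By (6), $J_\beta(c,(\zeta,-\zeta))$ is the Laplace transform of $(c_1-c_2)U_\beta$. Here $U_\beta$ has a density proportional to $(1-u^2)^{\beta/2-1}$ on $[-1,1]$, so that

$$\langle U_\beta^2\rangle=\frac1{\beta+1},\qquad\frac{\langle U_\beta^4\rangle}{\langle U_\beta^2\rangle^2}=3-\frac6{\beta+3}.$$

Let $s$ be admissible, and take $a=0$ and $b=(\tfrac12,-\tfrac12)$. At $z=(\zeta,-\zeta)$, the left side of (3) is the Laplace transform of $X=U_{\beta'}+\sqrt{2s}\,Z$, with $Z$ an independent standard Gaussian. Putting $v=1/(\beta'+1)$, we have

$$\frac{\langle X^4\rangle}{\langle X^2\rangle^2}=3-\frac6{\beta'+3}\Big(\frac{v}{v+2s}\Big)^2 .$$

The right side of (3) shows that $X$ also has the law of $(c_1-c_2)U_\beta$, with independent factors. By the Cauchy–Schwarz inequality, the same ratio is then at least $3-6/(\beta+3)$. Hence
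$$v+2s\ge v\sqrt{(\beta+3)/(\beta'+3)} ,$$
which is the first inequality for N = 2.

*From N + 1 to N.* Let $s$ be admissible in size N + 1. Take $a,b\in\mathbb R^N$ in decreasing order, with $d(b)\le1$. Let $\tilde a=(a_1,a_1,a_2,\dots,a_N)$, and define $\tilde b$ in the same way. Then $d(\tilde b)\le1$, so

$$\Phi(x,y)=J_\beta\big(\tilde a,(x,y)\big)\,J_{\beta'}\big(\tilde b,(x,y)\big)\,e^{s(x^2+y^2)/2}$$

is represented by a probability measure μ on $\mathbb R^{N+1}$.

We insert (6) into this representation. For real $y$ we get

$$\frac{\Phi(x,y)}{\Phi(0,y)}=\int d\mu(c)\,\Big\langle J_\beta\big(c'(p),x\big)\,\frac{e^{\,y\sum_ip_ic_i}}{\Phi(0,y)}\Big\rangle_p .$$

Thus this ratio is β-positive in the N variables $x$. In particular, it is bounded by 1 for imaginary $x$.

Now let $y\to+\infty$. The Dirichlet law has full support on the simplex. After weighting by $\exp(y\sum p_i\tilde a_i)$ and normalizing, it therefore concentrates on the face where $\sum p_i\tilde a_i=a_1$. On this face, the polynomial (5) built from $\tilde a$ is $\prod_{j=1}^N(\zeta-a_j)$. By (6) and the continuity of the roots,

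$$\frac{J_\beta(\tilde a,(x,y))}{J_\beta(\tilde a,(0,y))}\longrightarrow J_\beta(a,x).$$

The same holds for $\tilde b$ and β′. So $\Phi(x,y)/\Phi(0,y)$ converges to $J_\beta(a,x)J_{\beta'}(b,x)e^{sx^2/2}$. By dominated convergence in (10) and the Lemma, the limit is β-positive. Hence $s$ is admissible in size N. This proves the middle inequality, and with it the first one for all N ≥ 2. ∎

For β′ < β the Gaussian factor is thus indispensable in (3), and (4) has the correct dependence on N and $d(b)$. For a real symmetric source in a unitary ensemble, (21) reads

$$0.029<\Lambda_N(2,1)\le0.25\qquad\text{for all }N\ge2 .$$

For β′ = β one should compare the Gaussian with the source. By (6), a diagonal entry of $B$ has variance
$$\frac{1}{1+\beta N/2}\cdot\frac1N\sum_i(b_i-\bar b)^2 ,$$
where $\bar b$ is the mean of the $b_i$. For the source with eigenvalues $\pm d/2$ in equal numbers, which is the example of [2], our threshold is $(1+\beta N/2)/2$ times this variance.

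The source and the Gaussian are therefore of the same order when βN stays bounded, which is the high-temperature regime of [8, 14]. At fixed β and large N the Gaussian dominates. One might hope in that regime for a threshold of order $d^2/\beta N$, valid for all $a$ and $b$. By (21), any such bound tending to zero would force $\Lambda_N(\beta,\beta)=0$ for every N. It is thus equivalent to the conjecture.

## 7 Extension to the circular ensembles

For products of unitary matrices, the Bessel functions are replaced by the Jack polynomials $P_\lambda(\theta)$ in the variables $e^{i\theta_1},\dots,e^{i\theta_N}$. Here $\lambda_1\ge\dots\ge\lambda_N$ are integers, and we put $k=\beta/2$. The Gaussian factor is replaced by that of circular Brownian motion, $e^{-s\varepsilon_\lambda/2}$, with

$$\varepsilon_\lambda=\sum_i\big[\lambda_i^2+k(N+1-2i)\lambda_i\big].$$

**Theorem 4.** *Let $a,b\in\mathbb R^N$, with $d(b)\le d$ for some $0<d<2\pi$. Let*

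$$s\ \ge\ -4\log\cos(d/4). \tag{22}$$

*Then, for every β > 0, there is a symmetric probability measure μ on the torus such that for all λ,*

$$e^{-s\varepsilon_\lambda/2}\,\frac{P_\lambda(a)\,P_\lambda(b)}{P_\lambda(0)}=\int P_\lambda(c)\,d\mu(c). \tag{23}$$

*Proof.* Let α run over the roots $e_i-e_j$ with $i<j$, and put $y_\alpha=\langle\alpha,\theta\rangle$. The operators (7) and (8) are replaced by

$$\mathcal D_\eta f=\partial_\eta f+\frac k2\sum_\alpha\langle\alpha,\eta\rangle\cot\frac{y_\alpha}2\,(f-f\circ\sigma_\alpha),$$

$$\mathcal Lf=\nabla^2f+k\sum_\alpha\Big[\cot\frac{y_\alpha}2\,\partial_\alpha f-\frac{f-f\circ\sigma_\alpha}{2\sin^2(y_\alpha/2)}\Big].$$

Let $V_\lambda$ be the span of the nonsymmetric Jack polynomials indexed by the permutations of λ. We use the following facts [24, 25].

- The finite-dimensional space $V_\lambda$ is stable under $S_N$ and under the $\mathcal D_\eta$. Indeed, $-i\mathcal D_\eta$ differs from a Cherednik operator by an element of the group algebra.
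- The $\mathcal D_\eta$ are skew-adjoint for the weight $\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^\beta$.
- On $V_\lambda$ one has $\mathcal L=-\varepsilon_\lambda$.
- The symmetric elements of $V_\lambda$ are the multiples of $P_\lambda$, and the $P_\lambda$ form a basis of the symmetric trigonometric polynomials.
- $P_\lambda$ has real coefficients and $P_\lambda(0)>0$. Its complex conjugate is $P_{\lambda^*}$, with $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$.

We first construct the analogue of the Dunkl kernel. For an orthonormal basis $(e_n)$ of $V_\lambda$, put

$$Q_\lambda(\theta,\phi)=\frac{\|P_\lambda\|^2}{P_\lambda(0)}\sum_ne_n(\theta)\,\overline{e_n(-\phi)} .$$

Permutations act unitarily, so $Q_\lambda(w\theta,w\phi)=Q_\lambda(\theta,\phi)$. The operator $\mathcal D_\eta$ is real, skew-adjoint and odd under $\phi\to-\phi$. Hence $\mathcal D_\eta^{\theta}Q_\lambda=\mathcal D_\eta^{\phi}Q_\lambda$.

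Averaging over the permutations of θ is the orthogonal projection on $P_\lambda$. This gives

$$\frac1{N!}\sum_wQ_\lambda(w\theta,\phi)=\frac{P_\lambda(\theta)P_\lambda(\phi)}{P_\lambda(0)}. \tag{24}$$

Since $Q_\lambda(\cdot,0)$ is symmetric, it follows that $Q_\lambda(\theta,0)=P_\lambda(\theta)$.

Let $f=\sum f_\lambda P_\lambda$ be a nonnegative symmetric trigonometric polynomial. For $0\le t\le1$, define

$$u(t,\theta)=\mathrm{Re}\sum_\lambda f_\lambda\,e^{-h(t)\varepsilon_\lambda/2}\,Q_\lambda(\theta,tb),\qquad h(t)=s\,\frac{\log\cos(td/4)}{\log\cos(d/4)} .$$

Then $u(0,\cdot)=f$ and $h(1)=s$. By (22), the rate $v=h'(t)$ satisfies $v\ge d\tan(td/4)$.

To compute $\partial_tu$, we express $b\cdot\nabla_\phi Q_\lambda$ through $\mathcal D_b^\phi Q_\lambda$. We then transfer both $\mathcal D_b$ and the reflections to the variable θ. With $\delta_\alpha=\langle\alpha,b\rangle$, we find for $t>0$

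$$\partial_tu=\mathcal D_bu+\frac v2\,\mathcal Lu+k\sum_\alpha\frac{\delta_\alpha}2\cot\frac{t\delta_\alpha}2\,(u\circ\sigma_\alpha-u).$$

When $\delta_\alpha=0$ we have $u\circ\sigma_\alpha=u$, so the factor $\frac{\delta_\alpha}{2}\cot\frac{t\delta_\alpha}{2}$ may be given its limiting value $1/t$.

Put $X_\alpha=\cot(y_\alpha/2)$. The equation becomes

$$\partial_tu=\partial_bu+\frac v2\nabla^2u+k\sum_\alpha\Big[\frac v2X_\alpha\,\partial_\alpha u+r_\alpha\,(u\circ\sigma_\alpha-u)\Big],$$

and the coefficient is again a square plus a remainder:

$$r_\alpha=\frac v4\Big(X_\alpha-\frac{\delta_\alpha}v\Big)^2+\Big[\frac{\delta_\alpha}2\cot\frac{t\delta_\alpha}2+\frac v4-\frac{\delta_\alpha^2}{4v}\Big]. \tag{25}$$

For $\delta_\alpha=0$ the bracket is positive. Otherwise it increases with $v>0$ and vanishes at $v=\delta_\alpha\tan(t\delta_\alpha/4)$, by the duplication formula for the cotangent. This value is at most $d\tan(td/4)$. Hence $r_\alpha\ge0$.

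The minimum principle of section 4 now applies on the compact torus, the walls being covered by appendix A. It gives $u(1,\cdot)\ge0$.

Finally, consider the functional

$$L(f)=\sum_\lambda f_\lambda\,e^{-s\varepsilon_\lambda/2}\,P_\lambda(a)P_\lambda(b)/P_\lambda(0).$$

It is real for real $f$, because the terms λ and $\lambda^*$ are complex conjugates. By (24), $L(f)$ is the average of $u(1,wa)$ over $w\in S_N$. So $L(f)\ge0$ for $f\ge0$, and $L(1)=1$. By the Stone–Weierstrass and Riesz theorems, $L$ is integration against a symmetric probability measure. ∎

For small $d$ the right side of (22) is $d^2/8+O(d^4)$, in agreement with (4).

## 8 Summary

We have shown that the Gaussian β-ensemble with several independent external sources is a probability distribution, for every β > 0 and every N, when

$$s\ \ge\ \frac18\sum_j\frac{\beta}{\beta_j}\,d(b^{(j)})^2 .$$

Here $\beta_j$ is the index of the source $b^{(j)}$, and one further source of index β may be chosen freely. The corresponding statement holds for every finite reflection group. On the circle, for a source of index β, the sufficient variance is $-4\log\cos(d/4)$.

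For real symmetric matrices, the result expresses the orthogonal Itzykson–Zuber integral, up to a Gaussian factor, as a positive average of HIZ determinants. That factor cannot be omitted, and its least variance stays between two positive multiples of $d^2$ as N grows.

When all the indices are equal, the positivity of β-addition amounts to the vanishing of the single number $\lim_N\Lambda_N(\beta,\beta)$. We have proved that this limit exists and is at most 1/8 for all β. Whether it vanishes for every β remains open.

## Appendix A: The reflection terms on a wall

Let $g$ be smooth, let $x$ lie on the wall of α, and put $\varphi(y)=g(x+y\alpha/2)$. Along this line the wall coordinate is $y$, we have $\partial_\alpha g=2\varphi'(y)$, and the reflection acts by $y\to-y$. On the torus the same holds modulo 2π.

The terms met in sections 4 and 7 have the form

$$Mg=\Big(\frac{\gamma}{y}+O(y)\Big)\,2\varphi'(y)+\Big(\frac{\gamma}{y^2}-\frac{\kappa}{y}+O(1)\Big)\big(\varphi(-y)-\varphi(y)\big). \tag{A.1}$$

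In section 4, $\gamma=2st\,k_\alpha$ and $\kappa=k_\alpha\delta_\alpha$. In section 7, $\gamma=kv$ and $\kappa=k\delta_\alpha$. In both cases $\gamma\ge0$.

We expand
$$\varphi'(y)=\varphi'(0)+y\varphi''(0)+O(y^2),\qquad\varphi(-y)-\varphi(y)=-2y\varphi'(0)+O(y^3).$$
The poles in (A.1) cancel, and the value on the wall is

$$Mg(x)=2\gamma\,\varphi''(0)+2\kappa\,\varphi'(0)=\frac\gamma2\,\partial_\alpha^2g(x)+\kappa\,\partial_\alpha g(x). \tag{A.2}$$

This is nonnegative at a minimum of $g$.
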